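\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\title{{\bf Indices of the iterates of $\R^3$-homeomorphisms at fixed points which lie in no small invariant continuum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a fixed point of a homeomorphism $f$ between open subsets of $\R^3$. Le Calvez, Ruiz del Portal and Salazar proved that the sequence of indices $(i(f^n,p))_{n\geq 1}$ is periodic if $\{p\}$ is an isolated invariant set. We drop the isolation hypothesis and show that periodicity can fail in only two ways: either $p$ lies in arbitrarily small nondegenerate invariant continua, or every neighborhood of $p$ carries positive entropy and exponentially many periodic orbits. Neither alternative can be omitted. In particular, every sequence satisfying Dold's congruences is realized at a fixed point that lies in no small invariant continuum. We also obtain a version for invariant continua, and inequalities in the orientation reversing case.
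\end{abstract}

\section{Introduction.}

Throughout the paper, $U\subset\R^3$ is a connected open set and $f:U\to f(U)\subset\R^3$ is a homeomorphism. We set $\varepsilon=1$ if $f$ preserves the orientation and $\varepsilon=-1$ otherwise. For $Y\subset U$, we write $\Inv(Y)$ for the set of points whose full orbit is defined and stays in $Y$.

If a fixed point $p$ is isolated in $\Fix(f^n)$ for every $n$, the sequence $(i(f^n,p))_{n\geq1}$ satisfies Dold's congruences \cite{D}. This sequence is bounded for $C^1$ maps \cite{SS} and for orientation preserving homeomorphisms of the plane \cite{B2} (see also \cite{LY}, \cite{L}). For homeomorphisms of $\R^3$ the congruences are the only restriction \cite{BB}. This remains true if $p$ is required to be the only periodic point \cite{RS1}, \cite{RS2}, or if $f$ is required to reverse the orientation \cite{GT}.

Le Calvez, Ruiz del Portal and Salazar \cite{LRS} proved that the sequence is periodic when $\{p\}$ is an isolated invariant set, and more generally for an isolated invariant continuum with zero entropy. Hern\'andez-Corbato, Le Calvez and Ruiz del Portal \cite{HLR} treated isolated acyclic continua and found all the sequences of the orientation reversing case. Hern\'andez-Corbato, Ruiz del Portal and S\'anchez-Gabites \cite{HRS} then described the first Conley index of any isolated invariant continuum $K$. They obtained periodicity when the eigenvalues of $f^*$ on $\check H^1(K;\CC)$ are roots of unity.

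These results require a neighborhood of the point, or of the continuum, to contain no other full orbit. Our main result shows that only two kinds of nearby dynamics can destroy periodicity.

\begin{Thm}\label{main}
Let $p$ be a fixed point of $f$ that is isolated in $\Fix(f^n)$ for every $n\geq1$. If $(i(f^n,p))_{n\geq1}$ is not periodic, then at least one of the following holds:
\begin{itemize}
\item[\rm(C)] every neighborhood of $p$ contains an invariant continuum $K$ with $p\in K$ and $K\neq\{p\}$;
\item[\rm(H)] for every compact neighborhood $V\subset U$ of $p$ one has
$$h_{\rm top}(f|_{\Inv(V)})>0\quad\mbox{and}\quad\limsup_{n\to\infty}\frac1n\log\#\bigl(\Fix(f^n)\cap\Inv(V)\bigr)>0.$$
\end{itemize}
In particular, the sequence is periodic if some neighborhood of $p$ contains no other periodic orbit and no nondegenerate invariant continuum through $p$.
\end{Thm}

Theorem \ref{main} follows from a statement about continua. We call an invariant continuum $K$ {\em weakly isolated} if it is a connected component of $\Inv(V)$ for some compact neighborhood $V$ of $K$. Thus $\{p\}$ is weakly isolated exactly when (C) fails. We call a compact neighborhood $V\subset U$ of $K$ {\em tame} if $h_{\rm top}(f|_{\Inv(V)})=0$, or if the number of fixed points of $f^n$ in $\Inv(V)\setminus K$ grows subexponentially. Both properties of $V$ pass to smaller neighborhoods.

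\begin{Thm}\label{cont}
Let $K$ be a weakly isolated invariant continuum. Consider the sequences of the form
\begin{equation}\label{form}
I_n=\bigl(1-\#\Fix(\varphi^n)-\tr P^n\bigr)-\varepsilon^n\bigl(1-\#\Fix(\psi^n)-\tr Q^n\bigr).
\end{equation}
Here $\varphi$ and $\psi$ are permutations of finite sets, and $P$ and $Q$ are rational square matrices; any of these may be empty. The eigenvalues of $P$ (resp.\ $Q$) are required to be algebraic integers and to be eigenvalues of $f^*$ (resp.\ $(f^{-1})^*$) on $\check H^1(K;\CC)$.
\begin{itemize}
\item[\rm1)] The set $K$ has a basis of isolating neighborhoods $N$ for which the sequence $(i(f^n,\Inv(N)))_{n\geq1}$ has the form \eqref{form}.
\item[\rm2)] If $K$ has a tame neighborhood, there is a sequence of the form \eqref{form} such that $i(f^n,K)=I_n$ whenever $i(f^n,K)$ is defined.
\end{itemize}
\end{Thm}

For isolated $K$, formula \eqref{form} is due to \cite{HLR} and \cite{HRS}, and we take from those papers the idea of describing the first Conley index by a permutation and the second by duality. The new difficulty is that $\Inv(N)$ may have infinitely many components. Its indices may then grow exponentially, as they do for suitable isolated subsets of a horseshoe. So $N$ has to be chosen carefully, and the same choice has to work for $f$ and for $f^{-1}$.

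\subsection{Lefschetz index}

We use the fixed point index on Euclidean neighborhood retracts (ENRs), with its homotopy and commutativity properties and the Lefschetz formula; see \cite{JM}. If $K$ is compact and invariant and $K\cap\Fix(f^n)$ is open in $\Fix(f^n)$, then $i(f^n,K)$ denotes the index of $f^n$ on this set of fixed points. In dimension three one has $i(f^{-n},K)=-\varepsilon^n i(f^n,K)$.

Let $\sigma^k_n=k$ if $k$ divides $n$, and $\sigma^k_n=0$ otherwise. Every sequence has a unique expansion $\sum_{k\geq1}a_k\sigma^k$, and Dold's congruences say that all the $a_k$ are integers. Such a sequence is periodic if and only if almost all the $a_k$ vanish \cite{BB}.

\subsection{Blocks, discrete Conley index}\label{conley}

Homology is singular, with rational coefficients unless otherwise stated. A compact set $N\subset U$ is an {\em isolating neighborhood}, and $\Inv(N)$ is an {\em isolated invariant set}, if $\Inv(N)\subset\inte N$. By a {\em block} we mean an open set $O$ with compact closure in $U\cap f(U)$ such that
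$$O^{\flat}:=f^{-1}(\cl O)\cap\cl O\cap f(\cl O)\subset O.$$
This condition is the same for $f$ and $f^{-1}$, and it implies that $\Inv(O)=\Inv(\cl O)$ is an isolated invariant set.

We recall some facts from \cite{FR} (see also \cite{LRS}, \cite{HLR}). Every neighborhood of an isolated invariant set $S$ contains a block $O$ with $\Inv(O)=S$. Given such a block, let $N\subset O$ be a compact polyhedral $3$-manifold with $O^\flat\subset\inte N$. Then $\inte N$ is again a block for $S$. If $L$ is a small polyhedral neighborhood in $N$ of $\{x\in N: f(x)\notin\inte N\}$, then $(N,L)$ is a {\em filtration pair}. In particular, $f$ induces a continuous self-map $\bar f$ of the finite complex $N_L=N/L$, and $\bar f$ sends a neighborhood of the base point $*=[L]$ to $*$.

The direct limit of $E\to E\to\cdots$ under an endomorphism of a vector space or a set $E$ carries an induced automorphism; we call it the {\em limit} of $E$. Taking limits preserves exact sequences. In finite dimension it only discards the eigenvalue $0$. The {\em Conley index} $h_q(f,S)$ is the automorphism of the limit of $\widetilde H_q(N_L)$ under $\bar f_*$. Up to conjugacy it does not depend on the choices made, its eigenvalues are algebraic integers, and
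\begin{equation}\label{lef}
i(f^n,S)=\sum_{q=0}^3(-1)^q\tr h_q(f,S)^n.
\end{equation}
Szymczak's duality (\cite{S2}, reproved in \cite{HLR}) gives, for every isolated invariant set $S$,
\begin{equation}\label{dual}
\tr h_{3-q}(f,S)^n=\varepsilon^n\tr h_q(f^{-1},S)^n.
\end{equation}

\medskip
The examples of \cite{RS1}, \cite{RS2} have a single periodic point, so (C) cannot be omitted from Theorem \ref{main}. One might hope to omit (H), that is, to deduce periodicity from weak isolation alone. Our last result shows that weak isolation alone imposes no restriction in the orientation preserving case.

\begin{Thm}\label{real}
For every sequence $(I_n)_{n\geq1}$ satisfying Dold's congruences, there is an orientation preserving homeomorphism $f$ of $\R^3$ fixing $0$ such that $\{0\}$ is weakly isolated and, for every $n\geq1$, the point $0$ is isolated in $\Fix(f^n)$ and $i(f^n,0)=I_n$.
\end{Thm}

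Section 2 contains the proofs of Theorems \ref{main} and \ref{cont} and their consequences. Theorem \ref{real} is proved in Section 3.

\section{Proof of the Main Theorem.}

\subsection{The stable set of a block}

For a block $O$, let
$$W=W(O)=\{x: f^j(x)\in O\mbox{ for all }j\geq0\}.$$
This set is closed in $O$. Indeed, if $x\in O\cap\cl W$, all forward iterates of $x$ lie in $\cl O$, and so $f^j(x)\in O^\flat\subset O$ for $j\geq1$. The open set $O'=O\cap f^{-1}(O)$ contains $W$, and $f$ maps $O'\setminus W$ into $O\setminus W$. Excision followed by $f_*$ therefore defines an endomorphism
$$T:H_*(O,O\setminus W)\cong H_*(O',O'\setminus W)\longrightarrow H_*(O,O\setminus W).$$

\begin{Prop}\label{stable}
The automorphism of the limit of $H_q(O,O\setminus W)$ under $T$ is conjugate to $h_q(f,\Inv(O))$.
\end{Prop}

\begin{proof}
Choose $(N,L)$ as in Subsection \ref{conley}. The set $W_N=W\cap N$ is compact and $f(W)\subset O^\flat\subset\inte N$, so we may take $L$ disjoint from $W$. Then $N_L\setminus W_N$ is the set of points that some iterate of $\bar f$ sends to $*$. As $\bar f$ is constant near $*$, each compact subset of $N_L\setminus W_N$ is sent to $*$ by a single iterate. Hence the limit of $\widetilde H_*(N_L\setminus W_N)$ vanishes, and $\widetilde H_*(N_L)$ has the same limit as
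$$E=H_*(N_L,N_L\setminus W_N)\cong H_*(N\setminus L,\,(N\setminus L)\setminus W).$$
The inclusion gives a map $\alpha:E\to H_*(O,O\setminus W)$. Excision to the open neighborhood $O\cap f^{-1}(\inte N\setminus L)$ of $W$, followed by $f_*$, gives a map $\beta$ in the opposite direction. One has $\alpha\beta=T$ and $\beta\alpha=\bar f_*$, so $\alpha$ induces the required conjugacy.
\end{proof}

\subsection{Small blocks around a component}\label{small}

Let $K$ be an invariant continuum that is a component of an isolated invariant set $S$. Fix a block $O$ for $S$ that is the interior of a compact manifold, so that $H_1(O)$ has finite dimension. For $m\geq0$, let $O_m$ be the component containing $K$ of the open set
$$\Omega_m=\{x:f^j(x)\in O\mbox{ for }0\leq j\leq m\},$$
and let $S_m=\Inv(O_m)$. Both $O_{m+1}$ and $f(O_{m+1})$ lie in $O_m$.

Each $O_m$ is a block. Indeed, if $x\in O_m^\flat$, then $f^j(x)\in\cl O$ for $-1\leq j\leq m+1$, and therefore $x\in\Omega_m\cap\cl O_m=O_m$.

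The set $B_m=f^m(O_{2m})$ is the component containing $K$ of $\{x:f^j(x)\in O\mbox{ for }|j|\leq m\}$. It is a block for $S_{2m}$, and it lies in $O_m$. The sets $\cl B_m$ form a decreasing sequence of continua. Their intersection is a continuum between $K$ and $S$, so it equals $K$. Hence {\em the sets $\cl B_m$ form a basis of isolating neighborhoods of $K$}.

\begin{Prop}\label{key}
For every large $m$, the sequence $(i(f^n,S_m))_{n\geq1}$ has the form \eqref{form}.
\end{Prop}

\begin{proof}
The images of the maps $H_1(O_m)\to H_1(O)$ decrease with $m$. They are therefore equal to a fixed subspace $\Lambda$ for all $m\geq m_0$. Fix $m>m_0$ and put $C=W(O_m)$.

The set $W(O)$ is forward invariant and lies in $\Omega_m$, and $O_m$ is closed in $\Omega_m$. So $C$ is closed in $W(O)$. It follows that $C$ is closed in the large block $O$, and not only in $O_m$. By excision we can identify
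$$M_q:=H_q(O,O\setminus C)=H_q(O_{m-1},O_{m-1}\setminus C)=H_q(O_m,O_m\setminus C).$$
With these identifications, the endomorphism $T$ attached to the block $O_m$ is induced by the map of pairs
$$f:(O_m,O_m\setminus C)\to(O_{m-1},O_{m-1}\setminus C).$$

Let $Z$ be the image of $\Lambda$ in $M_1$. For both $Y=O_m$ and $Y=O_{m-1}$, the image of $H_1(Y)$ in $M_1$ is $Z$, so there is an exact sequence
\begin{equation}\label{exact}
0\to Z\to M_1\to H_0(Y\setminus C)\to H_0(Y)=\Q\to M_0\to0.
\end{equation}
The inclusion $O_m\subset O_{m-1}$ induces a morphism from the first sequence to the second which is the identity on $Z$, $M_1$, $\Q$ and $M_0$. By the five lemma it is an isomorphism on the middle term. The inclusion therefore identifies the components of $O_m\setminus C$ with those of $O_{m-1}\setminus C$. Call this set of components $J$.

The map $f$ also induces a morphism between the two sequences, which we may now view as an endomorphism of \eqref{exact}. It acts as $T$ on $Z$, $M_1$ and $M_0$, as the identity on $\Q$, and through a self-map of $J$ on the middle term $\Q[J]$. Pass to the limit. By Proposition \ref{stable}, the limits of $M_1$ and $M_0$ carry $h_1(f,S_m)$ and $h_0(f,S_m)$, so they have finite dimension. Hence the limit of $J$ is a finite set, with a permutation $\varphi$. Let $P$ be the automorphism of the limit of $Z$. The alternating sum of traces in an exact sequence vanishes, so
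\begin{equation}\label{half}
\tr h_0(f,S_m)^n-\tr h_1(f,S_m)^n=1-\#\Fix(\varphi^n)-\tr P^n.
\end{equation}

Let $\lambda$ be an eigenvalue of $P$. It is a nonzero algebraic integer, being an eigenvalue of $h_1(f,S_m)$. Choose a nonzero $\Q$-linear map $\mu:Z\to\CC$ with $\mu\circ T=\lambda\mu$. For $j\geq m$, composing $\mu$ with the surjection $H_1(O_j)\to Z$ gives a nonzero class $c_j\in H^1(O_j;\CC)$. These classes are the restrictions of $c_m$, and the map $f:O_{j+1}\to O_j$ satisfies $f^*c_j=\lambda c_{j+1}$. Their common restriction $c\in\check H^1(K;\CC)$ thus satisfies $f^*c=\lambda c$. If $c$ were zero, the continuity of \v Cech cohomology would give $j\geq m$ such that $c_m$ vanishes on $B_j=f^j(O_{2j})$. Then $\lambda^jc_{2j}=(f^j)^*c_j=0$, a contradiction. So $\lambda$ is an eigenvalue of $f^*$ on $\check H^1(K;\CC)$.

Now carry out the same construction for $f^{-1}$, with the same block $O$. The set $O_m$ is replaced by $f^m(O_m)$, whose maximal invariant set is again $S_m$. For large $m$ we obtain
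$$\tr h_0(f^{-1},S_m)^n-\tr h_1(f^{-1},S_m)^n=1-\#\Fix(\psi^n)-\tr Q^n,$$
with $\psi$ and $Q$ as in Theorem \ref{cont}. Together with \eqref{lef}, \eqref{dual} and \eqref{half}, this gives \eqref{form}.
\end{proof}

\subsection{An algebraic lemma}

The data in Proposition \ref{key} depend on $m$. The next result will be used to control this dependence.

Let $H=H^+\oplus H^-$ be a complex vector space of finite dimension, and let $A_0$ and $A_1$ be endomorphisms preserving both summands. For a word $w=w_1\cdots w_n$ in the letters $0$ and $1$, set
$$A_w=A_{w_1}\cdots A_{w_n},\qquad \chi(w)=\tr(A_w|_{H^+})-\tr(A_w|_{H^-}).$$

\begin{Prop}\label{alg}
At least one of the following holds.
\begin{itemize}
\item[\rm a)] One has $\chi(0^n)=\sum_\lambda m_\lambda\lambda^n$ for all $n\geq1$. Here $\lambda$ runs over the nonzero eigenvalues of $A_0+A_1$, and $m_\lambda$ is an integer whose absolute value is at most the multiplicity of $\lambda$.
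\item[\rm b)] The number $\nu_n$ of words $w$ of length $n$ that contain the letter $1$ and have $\chi(w)\neq0$ satisfies $\limsup\frac1n\log\nu_n>0$.
\end{itemize}
\end{Prop}

\begin{proof}
View $H^\pm$ as modules over the free algebra $\mathcal A$ of linear combinations of words, and extend $\chi$ linearly. Take composition series and cancel the common factors. This gives $\chi=\sum_jm_j\chi_j$, where the $\chi_j$ are the characters of pairwise nonisomorphic simple modules $E_j$ and the $m_j$ are nonzero integers. The module $E_j$ occurs at least $|m_j|$ times as a composition factor of $H$.

Suppose that on every $E_j$ either $A_0$ is nilpotent or $A_1=0$. The modules of the first kind do not contribute to $\chi(0^n)$. Each of the others has dimension one, and $A_0=A_0+A_1$ acts on it by a nonzero scalar. These scalars are distinct, so a) holds.

Otherwise we may assume that on $E_1$ the map $A_0$ is not nilpotent and $A_1\neq0$. By the density theorem, $\mathcal A$ maps onto $\prod_j{\rm End}(E_j)$. The words containing $1$ span a two-sided ideal of $\mathcal A$. Its image is an ideal of the product with nonzero first projection, so it contains $({\rm Id},0,\dots,0)$. Thus some linear combination $\rho$ of words containing $1$ acts as the identity on $E_1$ and as zero on the other $E_j$. Let $\ell$ bound the lengths of these words, and let $d=\dim E_1$.

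For $(k_1,\dots,k_s)\in\{\ell,3\ell\}^s$ and $k\geq0$ we have
$$\chi(0^{k_1}\rho\,0^{k_2}\rho\cdots0^{k_s}\rho\,0^k)=m_1\tr\bigl(A_0^{k_1+\cdots+k_s+k}|_{E_1}\bigr).$$
Since $A_0|_{E_1}$ is not nilpotent, a Vandermonde determinant shows that this is nonzero for some $k<d$. Expanding the product, we find a word
$$w=0^{k_1}y_1\cdots0^{k_s}y_s0^k$$
with $\chi(w)\neq0$, where each $y_i$ contains $1$ and has length at most $\ell$.

This word determines $(k_1,\dots,k_s)$. Indeed, exactly $s$ of its maximal runs of zeros are followed by a $1$ and have length at least $\ell$, and the length of the $i$-th of them lies in $[k_i,k_i+2\ell-2]$. We have found $2^s$ distinct words of length at most $4\ell s+d$, which proves b).
\end{proof}

\subsection{Proof of Theorem \ref{cont}}

Let $V$ be a compact neighborhood of $K$ such that $K$ is a component of $\Inv(V)$. For part 2), take $V$ tame as well. A component of a compact space is the intersection of the open and closed sets containing it. So there is an open and closed subset $D$ of $\Inv(V)$ with $K\subset D\subset\inte V$. A compact neighborhood $V'\subset V$ of $D$ that misses $\Inv(V)\setminus D$ is an isolating neighborhood, and $K$ is a component of $S=\Inv(V')$. Subsection \ref{small} now proves part 1), with $N=\cl B_m$ for large $m$.

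To prove part 2) we follow itineraries, in the manner of Szymczak's index for decompositions \cite{S1}. Fix $m$. The sets $D_0=S\cap O_m$ and $D_1=S\setminus O_m$ are compact, because $S\subset\Omega_m$. Moreover $K\subset D_0$ and $\Inv(D_0)=S_m$. Choose a filtration pair $(N,L)$ for $S$ so small that $N$ is the disjoint union of compact sets $N_0\supset D_0$ and $N_1\supset D_1$. Then $N_L$ is the wedge of the images of $N_0$ and $N_1$. Let $r_0$ and $r_1$ be the retractions onto the two summands, each collapsing the other summand to $*$. Put
$$H=\widetilde H^*(N_L;\CC),\qquad A_j=(\bar f\circ r_j)^*,$$
and let $H^+$ and $H^-$ be the parts of even and odd degree. Then $A_0+A_1=\bar f^*$. The nonzero eigenvalues of this map, with their multiplicities, are those of $h_*(f,S)$, so they do not depend on $m$.

For a word $w$ of length $n$, consider the map $(\bar fr_{w_n})\circ\cdots\circ(\bar fr_{w_1})$. Its Lefschetz number is $1+\chi(w)$. It is constant near $*$, which is therefore a fixed point of index $1$. Its other fixed points form the set
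$$\Fix_w=\{x\in S: f^n(x)=x\mbox{ and }f^{j-1}(x)\in D_{w_j}\mbox{ for }1\leq j\leq n\},$$
and near this set it coincides with $f^n$. So $\chi(w)$ is the index of $f^n$ on $\Fix_w$. In particular $\chi(0^n)=i(f^n,S_m)$, and $\Fix_w$ is nonempty if $\chi(w)\neq0$.

Suppose that case b) of Proposition \ref{alg} holds. We then get $\nu_n$ fixed points of $f^n$ in $S\setminus K$ with distinct itineraries. Any two of them are at distance at least ${\rm dist}(D_0,D_1)$ at some time between $0$ and $n-1$. So $f|_S$ has positive entropy and exponentially many periodic points outside $K$, which contradicts the tameness of $V$.

Hence a) holds for every $m$. Only finitely many sequences have the form given in a), so a single sequence $(I_n)$ equals $(i(f^n,S_{2m}))_{n\geq1}$ for infinitely many $m$. It has the form \eqref{form} by Proposition \ref{key}. Finally, fix $n$ such that $i(f^n,K)$ is defined. For large $m$, all fixed points of $f^n$ in $B_m$ belong to $K$, and so $i(f^n,K)=i(f^n,S_{2m})$. Therefore $i(f^n,K)=I_n$. \qed

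\medskip
{\em Proof of Theorem \ref{main}.} If (C) and (H) both fail, then $\{p\}$ is weakly isolated and has a tame neighborhood. Since $\check H^1(\{p\};\CC)=0$, the matrices $P$ and $Q$ are empty, and the sequence \eqref{form} is periodic. \qed

\medskip
The following corollary contains the periodicity theorems of \cite{LRS}, \cite{HLR} and \cite{HRS} quoted in the introduction.

\begin{Cor}
Let $K$ be a weakly isolated invariant continuum with a tame neighborhood, and suppose that all the indices $i(f^n,K)$ are defined. They form a periodic sequence if every eigenvalue of $f^*$ on $\check H^1(K;\CC)$ has modulus one. This is the case if $\check H^1(K;\CC)=0$ or if $h_{\rm top}(f|_K)=0$.
\end{Cor}

\begin{proof}
The characteristic polynomials of $P$ and $Q$ have integer coefficients, and their roots have modulus one. By Kronecker's theorem these roots are roots of unity. For the entropy assertion we use the extension of Manning's theorem in \cite{HNRS}: a continuous self-map of a compact space has positive entropy if it has an eigenvalue of modulus greater than one on $\check H^1(\,\cdot\,;\CC)$. Apply it to $f|_K$ and to its inverse.
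\end{proof}

Part 1) of Theorem \ref{cont} also gives restrictions without any tameness assumption.

\begin{Cor}\label{rev}
Suppose that $f$ reverses the orientation and that $\{p\}$ is weakly isolated. If $p$ is isolated in $\Fix(f)$, then $i(f,p)\leq2$. If $p$ is isolated in $\Fix(f^k)$ for some odd $k>1$, then the coefficient $a_k$ of its sequence of indices satisfies $a_k\leq0$.
\end{Cor}

\begin{proof}
Let $k\geq1$ be odd. For a small enough neighborhood $N$ as in Theorem \ref{cont} and every divisor $n$ of $k$,
$$i(f^n,p)=i(f^n,\Inv(N))=2-\#\Fix(\varphi^n)-\#\Fix(\psi^n).$$
This gives $i(f,p)\leq2$. For $k>1$ it shows that $-a_k$ is the total number of cycles of length $k$ of $\varphi$ and $\psi$.
\end{proof}

{\bf Remark 1.} The hypothesis in the last sentence of Theorem \ref{main} is strictly weaker than isolation. On $\CC\times\R$, take the time-one map of
$$\dot w=(\tau+2\pi i\alpha)w,\qquad \dot z=-\tau z.$$
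Here $\alpha$ is irrational, and $\tau\geq0$ is a smooth bounded function of $(|w|^2,z)$ that vanishes exactly at the origin and on the circles $|w|=z=1/j$, $j\geq1$. The points with bounded orbit are the origin and the points of these circles, and the origin is the only periodic point.

\medskip
{\bf Remark 2.} We leave two questions open. For isolated $\{p\}$, the first bound of Corollary \ref{rev} improves to $i(f,p)\leq1$ by \cite{HLR}; we do not know whether the value $2$ occurs at a weakly isolated point. Secondly, let $p$ be the only periodic point of an isolated invariant set, and let $K$ be its component. Theorem \ref{cont} shows that $(i(f^n,p))_{n\geq1}$ has the form \eqref{form}. We do not know whether it is periodic without any assumption on $\check H^1(K;\CC)$.

\section{Proof of Theorem \ref{real}.}

We first realize negative coefficients. Positive ones will come from the inverse of a map of the same kind.

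\begin{Prop}\label{model}
Let $(b_k)_{k\geq1}$ be nonnegative integers with $b_1\geq1$. There is a homeomorphism $f$ of $\R^3$, equal to $x\mapsto x/2$ on $\{x_3\leq0\}$, such that $\{0\}$ is weakly isolated, $0$ is isolated in every $\Fix(f^n)$, and
$$i(f^n,0)=1-\sum_{k\geq1}b_k\sigma^k_n.$$
\end{Prop}

The model is a map of a star with shorter and shorter branches. It permutes the branches, expands them near the center, and throws one tip from each cycle onto an escaping branch. We turn it into a homeomorphism by the inverse limit method of Barge and Martin \cite{BM}. A {\em near-homeomorphism} is a uniform limit of homeomorphisms. We use Brown's theorem \cite{B1} in the form given in \cite{A}: for an inverse sequence of compact metric spaces and near-homeomorphisms, each projection from the inverse limit is a near-homeomorphism.

\begin{proof}
Let $B=\{x_3\geq0\}\cup\{\infty\}$, which is a closed $3$-ball. Let $B_1=\{y\in B:|y|\leq1\}$, and let $D$ be the closed upper unit hemisphere.

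\smallskip
{\em Step 1: a near-homeomorphism of $B$.} Let $\pi$ be a permutation of a countable set $A$, all of whose cycles are finite, with exactly $b_k$ cycles of length $k$. List the cycles as $c_0=\{o\},c_1,c_2,\dots$ Choose pairwise disjoint closed round disks $Z_j$ in the interior of $D$; if there are infinitely many, let them converge to a point of $\partial D$. In the interior of $Z_j$ choose disjoint closed round disks $D_a$, $a\in c_j$, with centers $e_a$.

Inside each $Z_j$, collapse the disks $D_a$ to their centers and then permute the centers, keeping $\partial Z_j$ fixed. Since the diameters of the $Z_j$ tend to zero, this gives a near-homeomorphism $g$ of $D$. It is the identity outside $\bigcup Z_j$ and satisfies $g(D_a)=\{e_{\pi(a)}\}$.

Put $\ell_o=2$, and $\ell_a=8^{-j}$ for $a\in c_j$ with $j\geq1$. Choose continuous functions $\theta_a:D\to[0,1]$ that are positive exactly on $\inte D_a$, with $\theta_a(e_a)=1$. For $x\in D$ and $r\geq0$ define
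$$R(rx)=\Bigl(\max(r-1,0)+\sum_{a\in A}\theta_a(x)\min(2r,\ell_a)\Bigr)\,g(x),$$
and set $R(\infty)=\infty$. The series converges uniformly. Adding $\delta\min(r,1)$ to the scalar factor, with $\delta>0$, and replacing $g$ by a nearby homeomorphism, one obtains a homeomorphism of $B$. So $R$ is a near-homeomorphism.

For each $j\geq1$ pick $a_j\in c_j$. Choose an arc in the interior of $D$ from $e_{a_j}$ to a point of $\inte D_o$, avoiding $e_o$ and all the disks $D_a$ with $a\neq a_j,o$. Let $(h^j_s)_{0\leq s\leq1}$ be an isotopy of $D$ that starts at the identity, drags $e_{a_j}$ along this arc, and fixes $\partial D$ and all the other points $e_a$. Define
$$\Phi(rx)=r\,h^j_{s}(x),\qquad s=1-|\log_2(8^jr)|,\qquad\mbox{for }\ \tfrac12\leq8^jr\leq2,$$
and let $\Phi$ be the identity outside these disjoint shells. This is a homeomorphism of $B$ that preserves the norm.

Let $F=R\circ\Phi$. Consider the segments $Y_a=[0,\ell_a]e_a$ and the star $Y=\bigcup_aY_a$, which is a compact ENR. The formulas give:
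\begin{itemize}
\item[i)] $F(B_1)\subset Y$, and $|F(y)|\leq2|y|$ on $B_1$;
\item[ii)] $F(te_a)=2te_{\pi(a)}$ for $0\leq t\leq\ell_a/2$;
\item[iii)] $F(Y_a)\subset Y_{\pi(a)}\cup Y_o$ for $a\neq o$, and $F(\ell_{a_j}e_{a_j})\in Y_o\setminus\{0\}$;
\item[iv)] $F(rx)=\max(r-1,0)\,x$ for $x\in\partial D$.
\end{itemize}

{\em Step 2: the dynamics of $F$.} By ii), every point of $Y_o\setminus\{0\}$ has an iterate outside $B_1$. By ii) and iii), so does the point $2^{-i}\ell_ae_a$ whenever $\pi^i(a)=a_j$. Such escaping points therefore accumulate at $0$ along every branch. A nondegenerate subcontinuum of $Y$ through $0$ contains an initial segment of some branch. Together with i), this proves:
\begin{itemize}
\item[v)] the only continuum $K\subset B_1$ with $0\in K$ and $F(K)=K$ is $\{0\}$.
\end{itemize}

Fix $n$, and let $Y'$ be the union of the branches $Y_a$ with $\pi^n(a)=a$. There are $\nu=\sum_kb_k\sigma^k_n$ of them, and $Y_o$ is one. Near $0$, the map $F^n$ takes its values in $Y$, sends each $Y_a$ into $Y_{\pi^n(a)}\cup Y_o$, and equals $y\mapsto2^ny$ on $Y'$. Hence $0$ is an isolated fixed point of $F^n$, and by commutativity its index can be computed in $Y$.

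For $s\in[0,1]$, let $\kappa_s:Y\to Y$ be the identity on $Y'$ and multiplication by $s$ on the other branches. The maps $\kappa_s\circ F^n$ have no fixed point other than $0$ in a neighborhood of $0$ that does not depend on $s$. The map $\kappa_0\circ F^n$ takes its values in $Y'$. So the index is that of a repelling point at the center of a star with $\nu$ branches, and $i(F^n,0)=1-\nu$.

\smallskip
{\em Step 3: the homeomorphism.} Let
$$\widehat B=\{(y_i)_{i\geq0}:y_i\in B,\ F(y_{i+1})=y_i\},$$
with projections $q_i$ and with the homeomorphism $\widehat F(y_0,y_1,\dots)=(F(y_0),y_0,y_1,\dots)$. By Brown's theorem, $\widehat B$ is a closed $3$-ball and the $q_i$ are near-homeomorphisms. In particular, $\partial\widehat B$ lies in the set $\Sigma$ of sequences with all their terms in $\partial B$. By iv), the formula
$$2^tx\mapsto\bigl(\max(t+i,0)\,x\bigr)_{i\geq0},\qquad x\in\partial D,\quad t\in[-\infty,+\infty],$$
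defines a homeomorphism $\partial B\to\Sigma$ that conjugates $y\mapsto y/2$ to $\widehat F$. So $\Sigma$ is a $2$-sphere, and $\Sigma=\partial\widehat B$ by invariance of domain. Extend this homeomorphism to a homeomorphism $B\to\widehat B$, and use it to transport $\widehat F$ to $B$. Extending the result by $x\mapsto x/2$ on the lower half-space gives the homeomorphism $f$.

The projection $q_0$ becomes a near-homeomorphism $q$ of $B$ with $q(0)=0$ and $q\circ f=F\circ q$. It maps $\Fix(f^n|_B)$ bijectively onto $\Fix(F^n)$, so $0$ is isolated in $\Fix(f^n)$. If $h$ is a homeomorphism close to $q$, then $hf^nh^{-1}$ is uniformly close to $F^n$, and $h(0)$ is its only fixed point in a given small neighborhood of $0$. So $f^n|_B$ has index $1-\nu$ at $0$. The index in $\R^3$ is the same. Indeed, if $\eta$ is the nearest point retraction onto the upper half-space, the linear homotopy from $f^n$ to $f^n\circ\eta$ has no fixed point in $\{x_3<0\}$.

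Finally, let $K$ be a small invariant continuum of $f$ through $0$. It lies in $B$, because backward orbits in $\{x_3<0\}$ are unbounded. By v), $q(K)=\{0\}$. Since $q_i=q_0\circ\widehat F^{-i}$, all the coordinates vanish on $K$, and $K=\{0\}$.
\end{proof}

We can now prove Theorem \ref{real}. Write $I=\sum_k(b'_k-b_k)\sigma^k$, where the $b_k$ and $b'_k$ are nonnegative integers and $b_1,b'_1\geq1$. Let $f_1$ and $f_2$ be given by Proposition \ref{model} for $(b_k)$ and $(b'_k)$. Consider the open cones $C^\pm=\{x:\pm x_3>|x|/2\}$. After conjugating by radial extensions of homeomorphisms of $S^2$, we may assume that $f_1(x)=x/2$ outside $C^+$ and that $f_2(x)=x/2$ outside $C^-$.

Let $\gamma$ be a homeomorphism of $S^2$ that is the identity where $|x_3|\geq1/2$ and strictly decreases $x_3$ elsewhere. Let $\tau$ be the function equal to $-1$ on $[1/2,1]$, equal to $1$ on $[-1,-1/2]$, and affine in between. Set
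$$f_0(rx)=2^{\tau(x_3)}r\,\gamma(x),\qquad x\in S^2,\quad r\geq0.$$
This is a radial homeomorphism of the kind used in \cite{LRS}. Define $f=f_1$ on $C^+$, $f=f_2^{-1}$ on $C^-$, and $f=f_0$ elsewhere. The pieces agree on the boundaries of the cones, so $f$ is an orientation preserving homeomorphism of $\R^3$.

Every point other than $0$ outside $C^+\cup C^-$ has an unbounded orbit. So $0$ is isolated in every $\Fix(f^n)$. For the same reason, an invariant continuum through $0$ is the union of two invariant continua through $0$, one in $C^+\cup\{0\}$ and one in $C^-\cup\{0\}$. If it is small, both are trivial by Proposition \ref{model}. Hence $\{0\}$ is weakly isolated.

It remains to compute the degree of $x-f^n(x)$ on a small sphere. The map $f_0$ never increases the latitude, and it moves the points of the vertical axis downwards. So $f_0^n(x)-x$ is never a positive multiple of $(0,0,1)$, and $i(f_0^n,0)=0$. When a nonvanishing vector field on the sphere is modified inside a disk, the change of degree depends only on the two restrictions to that disk. On the upper cap we pass from $f_0$ to $f$ exactly as we pass from $x\mapsto x/2$, which has index $1$, to $f_1$. On the lower cap we pass from $x\mapsto2x$, which has index $-1$, to $f_2^{-1}$. Since $i(f_2^{-n},0)=-i(f_2^n,0)$, we conclude that
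$$i(f^n,0)=\bigl(i(f_1^n,0)-1\bigr)+\bigl(1-i(f_2^{n},0)\bigr)=\sum_k(b'_k-b_k)\sigma^k_n=I_n.\eqno\square$$

\medskip
{\bf Remark 3.} If $I$ is not periodic, Theorem \ref{main} forces these examples to satisfy (H). They also show that the sequences in part 1) of Theorem \ref{cont} need not stabilize as the neighborhood shrinks, so part 2) is false without the tameness hypothesis.

\end{document}
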